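\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\p}{\mathbf{p}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Independence Preservation and Dictatorship\\ in Opinion Pooling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study rules that pool the probabilities of several experts and keep every independence on which the experts agree. Genest and Wagner (1987) showed that on five or more states such a rule is dictatorial, provided that it pools state by state. We remove this proviso. On an infinite state space, every continuous rule that preserves independence is a dictatorship. On $m$ states and with a fixed number of experts, every $L$-Lipschitz rule that preserves independence is within $O(L/m)$ of a dictatorship, and this rate is optimal. A rule that preserves independence and is uniformly continuous, anonymous, and unanimous exists if and only if $m\le 4$. We also treat independence among designated variables, and nonatomic spaces without continuity.
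\end{abstract}

\section{Introduction}

Experts who disagree about probabilities often agree about what is irrelevant to what. Suppose that two engineers assess a pair of pumps. Both believe that the pumps fail independently, but one puts each failure probability at $0.1$ and the other at $0.3$. If we average their opinions, each pump fails with probability $0.2$, and both fail with probability $0.05$ rather than $0.04$. The panel reports a correlation that neither member believes in. In this paper we ask whether any way of combining opinions avoids this, short of listening to just one expert.

The requirement that shared independences survive pooling is called \emph{independence preservation}. The standard result on it is due to \cite{gw}. They consider \emph{statewise} rules, under which the pooled probability of a state is, up to normalization, a function of the experts' probabilities of that state. With at least five states, only dictatorships preserve independence. But independence is a relation among several events, and a rule designed to preserve it would naturally look at several states at once. The theorem therefore leaves open whether dictatorship is the price of independence preservation or only of statewise pooling.

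We settle this question. Theorem \ref{thm.infinite} shows that on any infinite state space, every continuous rule that preserves independence is a dictatorship. The rule may use the whole profile of opinions in any way, and it is not assumed to be unanimous or to treat states or experts symmetrically.

On a finite space the exact statement fails, and we determine by how much. By Theorem \ref{thm.finite}, an $L$-Lipschitz rule on $m$ states that preserves independence stays within $O(L/m)$ of one fixed expert at all profiles. Proposition \ref{prop.sharp} gives a matching example. Theorem \ref{thm.anon} shows that equal treatment of the experts is lost as soon as there are five states, if the rule is to be unanimous and uniformly continuous.

We then weaken the assumptions in two directions. Proposition \ref{prop.variables} concerns rules that need only preserve independences among designated variables, as in a Bayesian network. Theorem \ref{thm.nonatomic} drops continuity on nonatomic spaces.

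\textbf{Related literature}. Independence preservation was advocated by \cite{laddaga}. \cite{lw} and \cite{wagner84} proved the first dictatorship theorems, for statewise rules without normalization. \cite{gw} allowed normalization, which brings in geometric pooling, and described the nondictatorial rules that remain on four states. \cite{pw} obtained dictatorship from a weaker form of independence preservation, again for statewise rules. \cite{wagner11} traces these limitations to the combination of a universal domain with statewise pooling, and shows how to preserve the independence of a fixed family of partitions. For surveys of opinion pooling, see \cite{gz} and \cite{dl}. We know of no earlier dictatorship theorem for independence preservation that does not restrict which probabilities the rule may use.

Several of our techniques have precedents. \cite{gw} derive a Cauchy equation by comparing different profiles. We instead encode additions and multiplications in the independences of a single profile. Such encodings go back to von Staudt, and \cite{boege} uses them for Gaussian conditional independence. In Lemma \ref{lem.dictator}, a relation among three aggregation functions shows that they coincide and are additive. This device is familiar from \cite{aw} and \cite{mcconway}, and \cite{mori} uses its multiplicative form. The winding number argument in Lemma \ref{lem.mean} belongs to the theory of topological means \citep{aumann,eckmann,chichilnisky}; our contribution there is to find loops in sets defined by independence. Finally, \cite{crv} show that a nonatomic probability is determined by its independent events. Theorem \ref{thm.nonatomic} is a version for several experts, and like \cite{mongin} it relies on Lyapunov convexity.

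Sections \ref{sec.infinite} and \ref{sec.finite} treat infinite and finite state spaces. Section \ref{sec.anon} studies anonymous rules, Section \ref{sec.nonatomic} studies nonatomic beliefs, and Section \ref{sec.conclusion} sums up. The proofs are collected in Appendix \ref{sec.proofs}.

\section{Infinitely Many States}\label{sec.infinite}

Let $I=\{1,\dots,n\}$ be a set of $n\ge2$ experts, and let $(\Omega,\Sigma,\mu)$ be a nonzero $\sigma$-finite measure space. An event $E\in\Sigma$ is \emph{possible} if $\mu(E)>0$. The set $\Delta$ of \emph{opinions} consists of the probability measures that have the same null events as $\mu$. The space is \emph{infinite} if it contains infinitely many disjoint possible events. The leading examples are the strictly positive distributions on a countably infinite set and the strictly positive densities on $\R^k$.

A \emph{profile} is a list $\p=(p_1,\dots,p_n)\in\Delta^n$, and a \emph{pooling rule} is any map $T:\Delta^n\to\Delta$. The rule is a \emph{dictatorship} if there is an expert $d$ such that $T(\p)=p_d$ for all $\p$.

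\begin{definition}
An opinion $q$ \emph{respects} a profile $\p$ if any two events that are independent under every $p_i$ are independent under $q$. A rule $T$ \emph{preserves independence} if $T(\p)$ respects $\p$ for every $\p$.
\end{definition}

This condition does not link different profiles, so by itself it cannot produce a dictator.

\begin{example}\label{ex.select}
Fix a linear order on $\Delta$, and let $T(\p)$ be the least of $p_1,\dots,p_n$. This rule preserves independence and treats the experts symmetrically. However, an arbitrarily small change in the reports can make it jump from one opinion to a distant one.
\end{example}

Our only other assumption excludes such jumps. We use the total variation distance $\|p-q\|=\sup_{E}|p(E)-q(E)|$, and for profiles we put $\|\p-\p'\|=\max_i\|p_i-p_i'\|$. Continuity always refers to these distances.

\begin{theorem}\label{thm.infinite}
Suppose that the space is infinite. A continuous pooling rule preserves independence if and only if it is a dictatorship.
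\end{theorem}

The difficulty is that a given profile may have no nontrivial shared independence, in which case every opinion respects it. The proof therefore starts by perturbing the profile. Given an event $E$, we make each expert's odds on $E$ a rational number $a_i/b_i$. We then adjust finitely many unlikely events so that the shared independences evaluate the polynomial
\[
P(z)=\prod_{i\in I}(b_iz-a_i)
\]
at the odds on $E$, and record that the value is zero. The experts disagree about the odds, but they agree that the odds are a root of $P$. The pooled odds must then be a root as well. By continuity, at every profile the pooled probability of each event equals some expert's probability of that event.

That expert could still vary with the event and the profile, as the median expert does. The second part of the proof excludes this. For each event, continuity determines which coalitions can push its pooled probability above a threshold. Since the probabilities of the three cells of a partition sum to one, these coalitions are exactly those containing one fixed expert.

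\section{Finitely Many States}\label{sec.finite}

In this section and the next, $\Omega$ has $m$ states and $\Delta$ is the set of strictly positive distributions on it. A rule now has room to depart from dictatorship, because there are open sets of profiles with no nontrivial shared independence. To use this room, however, it must be very sensitive to the reports. We measure sensitivity by
\[
\psi_T(\varepsilon)=\sup\{\|T(\p)-T(\p')\|:\|\p-\p'\|\le\varepsilon\},
\]
and the distance from dictatorship by
\[
D(T)=\min_{d\in I}\ \sup_{\p\in\Delta^n}\|T(\p)-p_d\|.
\]

\begin{theorem}\label{thm.finite}
For each $n$ there is an $m_0$ such that the following holds for all $m\ge m_0$. If $T$ is continuous and preserves independence, then
\[
D(T)\le 2n\bigl(\psi_T(\varepsilon)+2\varepsilon\bigr),\qquad\text{where }\varepsilon=17n^2/m.
\]
In particular, if $T$ is $L$-Lipschitz, then $D(T)\le 34n^3(L+2)/m$.
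\end{theorem}

The bound covers all profiles, including those concentrated on a few states. Its dependence on $L$ and $m$ cannot be improved.

\begin{proposition}\label{prop.sharp}
For all $m\ge2$ and $L\ge1$, there is an $L$-Lipschitz rule $T$ that preserves independence and has $D(T)\ge\min\{1/6,\ (L-1)/(69m)\}$.
\end{proposition}

Thus, for fixed $n$ and for $L\ge 2$, the largest possible distance from dictatorship is of exact order $\min\{1,L/m\}$. If states are the truth assignments to $r$ propositions, then a rule that keeps a fixed distance from dictatorship must magnify some reporting errors by a factor of order $2^r$.

\section{Equal Treatment of Experts}\label{sec.anon}

Theorem \ref{thm.finite} concerns large spaces. On small ones we ask whether the experts can be treated as peers.

\begin{definition}
A rule $T$ is \emph{anonymous} if $T(\p)$ is unchanged when $p_1,\dots,p_n$ are permuted. It is \emph{unanimous} if $T(p,\dots,p)=p$ for every $p\in\Delta$.
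\end{definition}

\begin{theorem}\label{thm.anon}
Fix any $n\ge2$.
\begin{enumerate}
\item[(i)] There is a uniformly continuous, anonymous, and unanimous rule that preserves independence if and only if $m\le4$.
\item[(ii)] If $m\ge7$, no continuous, anonymous, and unanimous rule preserves independence.
\end{enumerate}
\end{theorem}

The threshold in (i) is the one that \cite{gw} found for statewise rules, but its cause here is topological. A rule that preserves independence supplies an average on every set of distributions defined by independences. We exhibit such sets with a hole, around which no continuous symmetric average exists. We do not determine whether uniform continuity can be weakened to continuity when $m=5$ or $m=6$.

One may care only about independences among a few designated variables. Let $\Omega=\{0,1\}^r$, with coordinates $\xi_1,\dots,\xi_r$. \cite{pw} show that, with three or more variables, a unanimous statewise rule that preserves independence between pairs of coordinates is a dictatorship. For that result the statewise assumption turns out to be essential. The conflict returns once conditional independence is included.

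\begin{proposition}\label{prop.variables}
Let $\Omega=\{0,1\}^r$ with $r\ge3$, and consider uniformly continuous, anonymous, and unanimous rules.
\begin{enumerate}
\item[(i)] Some such rule preserves every shared independence between two coordinates.
\item[(ii)] No such rule preserves every shared conditional independence between two coordinates given a third.
\end{enumerate}
\end{proposition}

Each conditional independence in (ii) is equivalent to factorization along some Bayesian network. So no rule of this kind preserves all the network structures on which the experts agree.

\section{Nonatomic Beliefs}\label{sec.nonatomic}

The proof of Theorem \ref{thm.infinite} uses continuity and independences that involve very unlikely events. On a nonatomic space, much of the conclusion survives without either.

\begin{definition}
Let $\eta>0$. An opinion $q$ \emph{$\eta$-respects} $\p$ if it makes $A$ and $B$ independent whenever, for every $i$, they are independent under $p_i$ and both $p_i(A)$ and $p_i(B)$ are within $\eta$ of $1/2$.
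\end{definition}

\begin{theorem}\label{thm.nonatomic}
Suppose that $\mu$ is nonatomic, and let $\eta>0$. If $p_1,\dots,p_n$ are linearly independent, then they are the only opinions that $\eta$-respect $\p$. Consequently, a continuous rule $T$ for which $T(\p)$ always $\eta$-respects $\p$ is a dictatorship.
\end{theorem}

At linearly independent profiles, then, even a discontinuous rule can only select one expert, as in Example \ref{ex.select}. Some condition on the profile is needed.

\begin{example}
Let $n=3$, $p_1\ne p_2$, and $p_3=(p_1+p_2)/2$. Along the segment from $p_1$ to $p_2$, the expression $q(A\cap B)-q(A)q(B)$ is a polynomial of degree at most two. If it vanishes for all three experts, it vanishes identically. So every mixture of $p_1$ and $p_2$ respects the profile.
\end{example}

\section{Conclusion}\label{sec.conclusion}

The conflict between pooling and independence preservation does not come from pooling state by state. Continuity alone forces a dictator on infinite spaces. On $m$ states, an $L$-Lipschitz rule can depart from dictatorship by order $L/m$ and no more. A panel that wants a stable compromise must therefore choose which of its shared independences to protect. Proposition \ref{prop.variables} identifies one choice that is feasible and one that is not.

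\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
\bibitem[Acz\'el and Wagner(1980)]{aw} Acz\'el, J. and C. Wagner (1980). A characterization of weighted arithmetic means. \emph{SIAM Journal on Algebraic and Discrete Methods} 1, 259--260.
\bibitem[Aumann(1943)]{aumann} Aumann, G. (1943). \"Uber R\"aume mit Mittelbildungen. \emph{Mathematische Annalen} 119, 210--215.
\bibitem[Boege(2022)]{boege} Boege, T. (2022). \emph{The Gaussian Conditional Independence Inference Problem}. PhD thesis, Universit\"at Magdeburg.
\bibitem[Chen et al.(1997)]{crv} Chen, Z., H. Rubin, and R. A. Vitale (1997). Independence and determination of probabilities. \emph{Proceedings of the American Mathematical Society} 125, 3721--3723.
\bibitem[Chichilnisky(1980)]{chichilnisky} Chichilnisky, G. (1980). Social choice and the topology of spaces of preferences. \emph{Advances in Mathematics} 37, 165--176.
\bibitem[Dietrich and List(2016)]{dl} Dietrich, F. and C. List (2016). Probabilistic opinion pooling. In \emph{The Oxford Handbook of Probability and Philosophy}. Oxford University Press.
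\bibitem[Dvoretzky et al.(1951)]{dww} Dvoretzky, A., A. Wald, and J. Wolfowitz (1951). Relations among certain ranges of vector measures. \emph{Pacific Journal of Mathematics} 1, 59--74.
\bibitem[Eckmann(1954)]{eckmann} Eckmann, B. (1954). R\"aume mit Mittelbildungen. \emph{Commentarii Mathematici Helvetici} 28, 329--340.
\bibitem[Genest and Wagner(1987)]{gw} Genest, C. and C. G. Wagner (1987). Further evidence against independence preservation in expert judgement synthesis. \emph{Aequationes Mathematicae} 32, 74--86.
\bibitem[Genest and Zidek(1986)]{gz} Genest, C. and J. V. Zidek (1986). Combining probability distributions: A critique and an annotated bibliography. \emph{Statistical Science} 1, 114--135.
\bibitem[Laddaga(1977)]{laddaga} Laddaga, R. (1977). Lehrer and the consensus proposal. \emph{Synthese} 36, 473--477.
\bibitem[Lehrer and Wagner(1983)]{lw} Lehrer, K. and C. Wagner (1983). Probability amalgamation and the independence issue: A reply to Laddaga. \emph{Synthese} 55, 339--346.
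\bibitem[McConway(1981)]{mcconway} McConway, K. J. (1981). Marginalization and linear opinion pools. \emph{Journal of the American Statistical Association} 76, 410--414.
\bibitem[Mongin(1995)]{mongin} Mongin, P. (1995). Consistent Bayesian aggregation. \emph{Journal of Economic Theory} 66, 313--351.
\bibitem[Mori(2026)]{mori} Mori, J. (2026). Individual sovereignty and other-regarding preferences. arXiv preprint.
\bibitem[Pennock and Wellman(1999)]{pw} Pennock, D. M. and M. P. Wellman (1999). Graphical representations of consensus belief. In \emph{Proceedings of the 15th Conference on Uncertainty in Artificial Intelligence}. arXiv:1301.6732.
\bibitem[Wagner(1984)]{wagner84} Wagner, C. (1984). Aggregating subjective probabilities: Some limitative theorems. \emph{Notre Dame Journal of Formal Logic} 25, 233--240.
\bibitem[Wagner(2011)]{wagner11} Wagner, C. G. (2011). Peer disagreement and independence preservation. \emph{Erkenntnis} 74, 277--288.
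\end{thebibliography}
\normalsize

\appendix
\section{Proofs}\label{sec.proofs}

\subsection{Proof of Theorem \ref{thm.infinite}}

We state two lemmas in a quantitative form that also serves for Theorem \ref{thm.finite}. The first constructs the perturbed profile.

\begin{lemma}\label{lem.encode}
Let $N\ge1$ be an integer, $J=n\lceil\log_2(N+1)\rceil$, and $M=(n+1)J$. Take $2n+6+5M$ disjoint possible events, and divide them into a family $\mathcal G$ of size $2n+6$, with union $G$, and a family $\mathcal H$ of size $5M$. Given a profile $\p$, put
\[
w_i=\min_{H\in\mathcal H}p_i(H),\qquad
\alpha=\max_{i\in I}\Bigl(p_i(G)+\sum_{H\in\mathcal H}\bigl(p_i(H)-w_i\bigr)\Bigr).
\]
Then for every event $B$ there are an event $E$ and a profile $\p'$ such that
\begin{enumerate}
\item[(i)] $E\triangle B\subseteq G$ and $\|\p-\p'\|\le\max\{\alpha,2/N\}$;
\item[(ii)] every $q\in\Delta$ that respects $\p'$ satisfies $q(E)=p_i'(E)$ for some $i$.
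\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Setup.} Label the members of $\mathcal G$ as $X_0,\dots,X_n,Y_0,\dots,Y_n,W,W',R,R'$, and let
\[
E=(B\setminus G)\cup X_0\cup\dots\cup X_n\cup R.
\]
Label the members of $\mathcal H$ as $C_{kj},C'_{kj},O_{kj},D_{kj},Z_{kj}$, for $0\le k\le n$ and $0\le j<J$. Call $X_k,Y_k,C_{kj},C'_{kj},O_{kj}$ \emph{left} events, and let $\Lambda$ be the union of all left events. Call $D_{kj},Z_{kj}$ \emph{right} events.

Let $\nu_i$ be the measure that vanishes on $G$, equals $(w_i/p_i(H))\,p_i$ on each $H\in\mathcal H$, and equals $p_i$ elsewhere. Then $\nu_i\le p_i$ and $1-\alpha\le\nu_i(\Omega)<1$. Define
\[
a_i=\lfloor N\nu_i(E)\rfloor+1,\qquad b_i=\lfloor N\nu_i(E^c)\rfloor+1,\qquad t_i=\frac{a_i}{b_i},\qquad s_i=\frac{a_i+b_i}{N}.
\]
We have $0<s_i-\nu_i(\Omega)\le2/N$. Since $\nu_i(\Omega)<1$, we also have $a_i+b_i\le N+1$.

\emph{Step 1: the new profile.} Fix a small $\gamma>0$. Add the following masses to $\nu_i$, spreading each over its event in proportion to $p_i$.
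\begin{enumerate}
\item Add $\gamma t_i^k$ to each of $X_k$ and $Y_k$, and add $2^j\gamma t_i^k$ to each of $C_{kj}$, $C'_{kj}$, and $D_{kj}$. Let $\ell_i$ be the resulting mass of $\Lambda$.
\item Add $\gamma\ell_i/(s_i-\gamma)$ to $W$, and add $\gamma-\gamma\ell_i/(s_i-\gamma)$ to $W'$.
\item Add to $R$ and $R'$ the amounts that bring the masses of $E$ and $E^c$ to $a_i/N$ and $b_i/N$.
\end{enumerate}
All these amounts are positive when $\gamma$ is small enough. For item 2, this holds because $\ell_i\to\nu_i(\Lambda)<s_i$ as $\gamma\to0$. For item 3, it holds because $\nu_i(E)<a_i/N$ and $\nu_i(E^c)<b_i/N$.

The total mass is now $s_i$. Dividing by $s_i$ gives an opinion $p_i'\in\Delta$ with $p_i'(E)/p_i'(E^c)=t_i$. Both $p_i$ and $p_i'$ dominate $\nu_i/\max\{1,s_i\}$, whose total mass is at least $1-\max\{\alpha,2/N\}$. This proves (i). From now on, let $q\in\Delta$ respect $\p'$.

\emph{Step 2: exchanging events.} Let $U$ be a union of left events and $V$ a union of right events. We claim that
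\begin{equation}\label{eq.exchange}
p_i'(U)=p_i'(V)\text{ for all }i\quad\Longrightarrow\quad q(U)=q(V).
\end{equation}
Put $A=W\cup W'$, $F=\Lambda\cup W$, and $F'=(F\setminus U)\cup V$. Then $A\cap F=A\cap F'=W$. Under the hypothesis of (\ref{eq.exchange}),
\[
p_i'(F')=p_i'(F)=\frac{\ell_i}{s_i-\gamma}=\frac{p_i'(W)}{p_i'(A)}.
\]
So under every $p_i'$, the event $A$ is independent of $F$ and also of $F'$. Hence $q(A)q(F)=q(W)=q(A)q(F')$. Since $q(A)>0$, we get $q(F)=q(F')$, which is (\ref{eq.exchange}).

\emph{Step 3: addition.} By (\ref{eq.exchange}), all the events $O_{kj}$ and $Z_{kj}$ have the same probability under $q$, say $\beta$. Let $u_k=q(X_k)>0$. Comparing each of $X_k\cup O_{k0}$ and $Y_k\cup O_{k0}$ with $D_{k0}$ gives
\[
q(Y_k)=u_k,\qquad q(D_{k0})=\beta+u_k.
\]
Next compare each of $C_{kj}$ and $C'_{kj}$ with $D_{kj}$, and for $j+1<J$ compare $C_{kj}\cup C'_{kj}$ with $D_{k,j+1}\cup Z_{kj}$. Induction on $j$ gives
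\[
q(C_{kj})=q(C'_{kj})=q(D_{kj})=\beta+2^ju_k.
\]

Write $P(z)=\prod_i(b_iz-a_i)=\sum_{k=0}^nc_kz^k$. The $c_k$ are integers with $\sum_k|c_k|\le(N+1)^n\le2^J$. Since $c_0$ and $c_n$ are nonzero, every $|c_k|$ is less than $2^J$. Let $S_+$ be the set of pairs $(k,j)$ such that $c_k>0$ and $2^j$ occurs in the binary expansion of $|c_k|$. Define $S_-$ in the same way for $c_k<0$. Put
\[
U=\bigcup_{(k,j)\in S_+}C_{kj}\ \cup\bigcup_{(k,j)\in S_-}O_{kj},\qquad
V=\bigcup_{(k,j)\in S_+}Z_{kj}\ \cup\bigcup_{(k,j)\in S_-}D_{kj}.
\]
These unions contain equally many members of $\mathcal H$, so the terms $w_i$ cancel and $p_i'(U)-p_i'(V)=\gamma P(t_i)/s_i=0$. The terms $\beta$ cancel in $q(U)-q(V)$ for the same reason. By (\ref{eq.exchange}),
\begin{equation}\label{eq.linear}
\sum_{k=0}^nc_ku_k=0.
\end{equation}

\emph{Step 4: multiplication.} For $k<n$ we have $X_{k+1}\subseteq E$, $Y_k\subseteq E^c$, and
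\[
\frac{p_i'(X_{k+1})}{p_i'(Y_k)}=t_i=\frac{p_i'(E)}{p_i'(E^c)}.
\]
This says that $X_{k+1}\cup Y_k$ is independent of $E$ under every $p_i'$. The same then holds under $q$, so $u_{k+1}=\tau u_k$, where $\tau=q(E)/q(E^c)$. Now (\ref{eq.linear}) reads $u_0P(\tau)=0$. Therefore $\tau=t_i$ for some $i$, which proves (ii).
\end{proof}

Suppose that $T$ preserves independence, and put $\sigma=T(\p)+\sum_ip_i$. Applying (ii) to $q=T(\p')$ and using $E\triangle B\subseteq G$, we obtain from the triangle inequality
\begin{equation}\label{eq.near}
\min_{i\in I}|T(\p)(B)-p_i(B)|\le\sigma(G)+\|T(\p)-T(\p')\|+\|\p-\p'\|.
\end{equation}
The second lemma replaces the minimum over experts by one expert.

\begin{lemma}\label{lem.dictator}
Suppose that there are three disjoint possible events. Let $0\le\rho<1/4$, and let $T$ be a continuous rule such that $\min_i|T(\p)(B)-p_i(B)|\le\rho$ for all $\p$ and $B$. Then there is an expert $d$ such that $\|T(\p)-p_d\|\le2n\rho$ for all $\p$.
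\end{lemma}

\begin{proof}
\emph{Step 1: winning coalitions.} Call $B$ \emph{nontrivial} if $B$ and $B^c$ are both possible. For nontrivial $B$ and $C\subseteq I$, let $\mathcal U(B,C)$ be the set of pairs $(\p,\theta)\in\Delta^n\times\R$ such that
\[
p_i(B)>\theta+\rho\ \text{ for }i\in C,\qquad p_i(B)<\theta-\rho\ \text{ for }i\notin C.
\]
This set is nonempty and convex. The continuous function $T(\p)(B)-\theta$ has no zero on it, and so has constant sign. Let $v_B(C)=1$ if the sign is positive, and $v_B(C)=0$ otherwise. Taking $\theta=2$ shows that $v_B(\emptyset)=0$.

Let $r\in\{2,3\}$. Let $B_1,\dots,B_r$ partition $\Omega$ into possible events, and let $C_1,\dots,C_r$ partition $I$, with empty parts allowed. Choose $\delta>0$ with $\rho+\delta<1/4$, and a profile with $p_i(B_k)>1-\delta$ whenever $i\in C_k$. Each $T(\p)(B_k)$ is within $\rho+\delta$ of $0$ or $1$. Since $(\p,1/2)\in\mathcal U(B_k,C_k)$, it is within $\rho+\delta$ of $v_{B_k}(C_k)$. The pooled probabilities sum to one and the $v_{B_k}(C_k)$ are integers, so
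\begin{equation}\label{eq.three}
v_{B_1}(C_1)+\dots+v_{B_r}(C_r)=1.
\end{equation}

\emph{Step 2: a common dictator.} Take $r=3$. Letting one coalition in (\ref{eq.three}) be empty gives $v_{B_1}(C)=1-v_{B_3}(I\setminus C)=v_{B_2}(C)$. By symmetry the three functions are the same function $v$, and $v(I)=1$. For disjoint $C$ and $C'$, (\ref{eq.three}) now gives
\[
v(C)+v(C')=1-v\bigl(I\setminus(C\cup C')\bigr)=v(C\cup C').
\]
So $v$ is additive with values in $\{0,1\}$. Hence there is a unique expert such that $v(C)=1$ exactly when $C$ contains that expert. We say that this expert \emph{dictates} $B_1$, $B_2$, and $B_3$.

By (\ref{eq.three}) with $r=2$, an expert who dictates $B$ also dictates $B^c$. For any nontrivial $B$, one of $B$ and $B^c$ splits into two possible events. So every nontrivial event has a dictator. Two disjoint nontrivial events have the same dictator, because either they are complementary up to a null event or they are cells of a partition into three possible events. Finally, let $B$ and $B'$ be any nontrivial events. After taking complements if necessary, $B\cap B'$ is possible. It is disjoint from the complements of both $B$ and $B'$, so $B$ and $B'$ have the same dictator. Call this common dictator $d$.

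\emph{Step 3: the bound.} Suppose that $|T(\p)(B)-p_d(B)|>2n\rho$. Then $B$ is nontrivial. Choose $\theta$ strictly between $T(\p)(B)$ and $p_d(B)$ and outside the $n$ intervals $[p_i(B)-\rho,p_i(B)+\rho]$. With $C=\{i:p_i(B)>\theta\}$, we have $(\p,\theta)\in\mathcal U(B,C)$. So $T(\p)(B)>\theta$ if and only if $p_d(B)>\theta$, contrary to the choice of $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.infinite}]
Dictatorships clearly preserve independence. Conversely, let $T$ be continuous and preserve independence. Fix $\p$ and $B$, and let $\sigma$ be as in (\ref{eq.near}). Since $\sigma$ is finite and the space is infinite, for each $N$ we can choose the events of Lemma \ref{lem.encode} so that their union has $\sigma$-measure at most $1/N$. Then $\sigma(G)\le1/N$ and $\alpha\le 1/N$, so $\|\p-\p'\|\le2/N$. By continuity at $\p$, the right side of (\ref{eq.near}) tends to zero as $N\to\infty$. Lemma \ref{lem.dictator} therefore applies with $\rho=0$.
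\end{proof}

\subsection{Proof of Theorem \ref{thm.finite}}

\begin{proof}
We use Lemma \ref{lem.encode} with $N=m$, so that $M=n(n+1)\lceil\log_2(m+1)\rceil$. Since $M$ grows logarithmically in $m$, we can choose $m_0$ such that
\[
m/2\ge2n+6+(5M)^{n+1}\qquad\text{for all }m\ge m_0.
\]
Fix $\p$ and $B$, and put $h=2(n+1)/m$. The measure $\sigma$ in (\ref{eq.near}) has total mass $n+1$, so at least $m/2$ states $\omega$ satisfy $\sigma(\omega)\le h$. Let $\mathcal G$ consist of $2n+6$ of these states.

At least $(5M)^{n+1}$ such states remain, and for each of them the vector $(p_i(\omega))_{i\in I}$ lies in $[0,h]^n$. Divide this cube into $(5M)^n$ cubes of side $h/(5M)$. One of them contains the vectors of at least $5M$ of the remaining states. Let $\mathcal H$ consist of $5M$ of those. Then
\[
\sigma(G)\le(2n+6)h\le\varepsilon,\qquad \alpha\le(2n+6)h+5M\cdot\frac{h}{5M}\le\varepsilon,
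\]
because $2(n+1)(2n+7)\le17n^2$ for $n\ge2$. Also $2/N\le\varepsilon$. So the right side of (\ref{eq.near}) is at most $\rho=\psi_T(\varepsilon)+2\varepsilon$.

If $\rho<1/4$, Lemma \ref{lem.dictator} gives $D(T)\le2n\rho$. Otherwise $D(T)\le1\le2n\rho$. The Lipschitz bound follows from $\psi_T(\varepsilon)\le L\varepsilon$.
\end{proof}

\subsection{Proof of Proposition \ref{prop.sharp}}

\begin{proof}
Let $\delta$ be the point mass at a state $\omega_0$, and let $u$ be uniform on the other states. Define a profile $\p^*$ by $p_1^*=\frac23\delta+\frac13u$ and $p_i^*=\frac13\delta+\frac23u$ for $i\ge2$.

Suppose that two events $A$ and $B$, both different from $\emptyset$ and $\Omega$, are independent under every opinion in a profile $\p$. After taking complements, we may assume that $\omega_0\notin A\cup B$. Independence implies $A\cap B\ne\emptyset$. The function $\kappa(q)=q(A\cap B)-q(A)q(B)$ is $3$-Lipschitz and vanishes at $p_1$ and $p_2$. Hence
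\[
15\,\|\p-\p^*\|\ge4\kappa(p_1^*)-\kappa(p_2^*)=\frac23\,u(A\cap B)>\frac{2}{3m}.
\]
So profiles within $r=1/(23m)$ of $\p^*$ have no nontrivial shared independence. Define
\[
\lambda(\p)=\min\bigl\{\tfrac12,\ (L-1)\max\{0,\,r-\|\p-\p^*\|\}\bigr\},\qquad
T(\p)=(1-\lambda(\p))\,p_1+\lambda(\p)\,p_2.
\]
This rule equals $p_1$ whenever there is a nontrivial shared independence, so it preserves independence. It is $L$-Lipschitz because $\lambda$ is $(L-1)$-Lipschitz. Finally, $\|p_1^*-p_2^*\|=1/3$ and $\lambda\le1/2$, so $T(\p^*)$ is at distance at least $\lambda(\p^*)/3=\min\{1/6,(L-1)/(69m)\}$ from every $p_i^*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.anon}}

We include the short proof of the following classical lemma.

\begin{lemma}\label{lem.mean}
Let $V$ be a topological space and let $\zeta:V\to\R^2\setminus\{0\}$ be continuous. Suppose that the image under $\zeta$ of some loop in $V$ has winding number $\pm1$. Then for $n\ge2$ there is no continuous, anonymous, and unanimous map $T:V^n\to V$.
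\end{lemma}

\begin{proof}
Run all $n$ arguments of $T$ around the loop together. By unanimity, $\zeta\circ T$ winds $\pm1$ times. This loop in $V^n$ is homotopic to the one in which the arguments go around one at a time while the others rest at the base point. By anonymity, these $n$ trips have the same winding number $k$. So $nk=\pm1$, which is impossible.
\end{proof}

We use two further observations. First, if $E_1,\dots,E_4$ partition $\Omega$, then
\begin{equation}\label{eq.cross}
q(E_1)q(E_4)=q(E_2)q(E_3)
\end{equation}
says that $E_1\cup E_2$ and $E_1\cup E_3$ are independent. So a rule that preserves independence preserves every equation of this form that all experts satisfy.

Second, let $\oD$ be the closed simplex. A uniformly continuous rule extends to a continuous map $\overline T:\oD^n\to\oD$, which inherits anonymity and unanimity. If $S\subseteq\Delta$ and $T(S^n)\subseteq S$, then $\overline T(\overline S^{\,n})\subseteq\overline S$.

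\medskip
\emph{Impossibility with five or more states.}

\begin{proof}
Suppose that $T$ is a rule as in (i). Partition $\Omega$ into five nonempty events, with probabilities $x_k$ for $k\in\mathbb Z/5\mathbb Z$. Let $Q_k\subseteq\oD$ be defined by
\[
(x_{k-1}+x_{k+1})\,x_k=x_{k+2}\,x_{k+3}.
\]
This equation has the form (\ref{eq.cross}) with four nonempty cells. Every solution is given by the probabilities of two independent events and a distribution within each cell. Perturbing these data shows that $Q_k$ is the closure of $Q_k\cap\Delta$. Hence $\overline T$ maps $V^n$ into $V$, where $V=\bigcap_kQ_k$.

Adding the five equations gives $2\sum_kx_kx_{k+1}=\sum_kx_kx_{k+1}$. It follows that $V$ consists exactly of the distributions with $x_kx_{k+1}=0$ for all $k$. These are the distributions carried by two cells $k$ and $k+2$, for some $k$.

Let $v_0,v_2,v_4,v_1,v_3$ be the consecutive vertices of a regular pentagon centered at the origin. Then $\zeta=\sum_kx_kv_k$ maps $V$ into the boundary of the pentagon. Choose a point mass in each cell, and join them by segments in the order $0,2,4,1,3,0$. This is a loop in $V$ whose image winds once, contradicting Lemma \ref{lem.mean}.
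\end{proof}

\emph{Existence with at most four states.}

\begin{proof}
A nontrivial independence under a positive distribution requires four nonempty cells. So the arithmetic mean works for $m\le3$.

For $m=4$, identify the states with the values of a pair $(X,Y)\in\{-1,1\}^2$. Identify each distribution with the vector $(x,y,z)$ of expectations of $X$, $Y$, and $XY$. Then $\oD$ is a tetrahedron with $0$ in its interior. The nontrivial independences define three subsets of $\oD$, given by $z=xy$, $y=xz$, and $x=yz$. Call them \emph{squares}. Each is parametrized by $[-1,1]^2$, and its positive part corresponds to $(-1,1)^2$.

Any two squares meet in an H-shaped tree. For example, the last two meet in the part of $\oD$ given by
\[
\{x=y=0\}\cup\{z=1,\ x=y\}\cup\{z=-1,\ x=-y\}.
\]
The positive part of this tree is the interior of its crossbar $\{x=y=0\}$. All three squares meet in the set $K$ consisting of $0$ and the four vertices. Any two trees also meet in $K$.

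For closed $S\subseteq\oD$, let $[S]$ be the compact metric space of unordered $n$-tuples from $S$. Note that $[S]\cap[S']=[S\cap S']$. We define a continuous map $T:[\oD]\to\oD$ in stages.
\begin{enumerate}
\item On unanimous tuples, $T$ is the common entry. On the other tuples in the finite set $[K]$, it is $0$. On tuples from one crossbar, it is the arithmetic mean. These prescriptions agree where they overlap, and they define a continuous map on a closed set.
\item For each tree $H$, the values already assigned in $[H]$ lie in $H$. A finite tree is an absolute retract, so we can extend $T$ to a continuous map $[H]\to H$.
\item For each square $Q$, the values already assigned in $[Q]$ lie in $Q$. Extend $T$ to a map $[Q]\to Q\cong[-1,1]^2$ by Tietze's theorem. Then divide both parameters by $1+\delta$, where $\delta$ is the distance to the closed set on which $T$ was already defined. This keeps the old values and puts all new values in $Q\cap\Delta$.
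\item Extend $T$ to a map from $[\oD]$ into the compact convex set $\oD$, and divide $(x,y,z)$ by $1+\delta$ in the same way. All new values lie in $\Delta$.
\end{enumerate}
Within each of stages 2 and 3, the three domains overlap only where $T$ was previously defined, so the extensions are compatible.

A positive tuple in a tree lies in its crossbar, and so receives a positive value in stage 1. Hence $T$ sends all positive tuples into $\Delta$. The resulting rule is anonymous and unanimous, and it is uniformly continuous by compactness. It preserves independence because it maps $[Q]$ into $Q$ for each square $Q$.
\end{proof}

\emph{Impossibility under continuity with seven or more states.}

\begin{proof}
Partition $\Omega$ into seven nonempty events, with probabilities $a,b,c,d,e,f,g$. Let $V\subseteq\Delta$ be defined by
\begin{gather*}
(e+f)a=(b+c)(d+g),\qquad (e+f)g=(b+c)(d+a),\qquad (e+f)a=(b+g)(c+d),\\
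ef=(a+g+b)(c+d),\qquad ef=(a+g+c)(b+d).
\end{gather*}
All five equations have the form (\ref{eq.cross}), so a rule that preserves independence maps $V^n$ into $V$.

The first two equations give $a(d+a)=g(d+g)$, so $a=g$. By homogeneity we may rescale so that $a=g=1$. The system is then equivalent to
\begin{gather}
(b-d)(c-1)=0,\qquad(b-c)(d-2)=0,\label{eq.lines}\\
e+f=(b+c)(d+1),\qquad ef=(b+2)(c+d).\notag
\end{gather}
For a positive solution $(b,c,d)$ of (\ref{eq.lines}), positive $e$ and $f$ exist exactly when
\[
\Gamma(b,c,d)=(b+c)^2(d+1)^2-4(b+2)(c+d)
\]
is nonnegative. In that case $e-f=\pm\sqrt\Gamma$. We compute
\begin{gather*}
\Gamma(b,1,2)=3(b-1)(3b+5),\qquad\Gamma(2,c,2)=(c+2)(9c+2),\\
\Gamma(t,t,t)=4t(t^3+2t^2-t-4).
\end{gather*}
The last cubic is increasing for $t\ge1$. It equals $-11/64$ at $5/4$ and $10$ at $2$, so it has a root $t_*\in(5/4,2)$.

Let $\zeta=(c-5/4,\ e-f)$. If $c=5/4$, then (\ref{eq.lines}) leaves only $(b,c,d)=(5/4,5/4,5/4)$, where $\Gamma<0$, and $(2,5/4,2)$, where $\Gamma>0$. So $\zeta$ has no zero on $V$.

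Move $(b,c,d)$ along the polygonal path
\[
(1,1,2)\to(2,1,2)\to(2,2,2)\to(t_*,t_*,t_*).
\]
Along it (\ref{eq.lines}) holds and $\Gamma\ge0$, with $\Gamma=0$ at both ends. Follow the path with $e\ge f$ and return along it with $e\le f$, spreading probability uniformly within each of the seven events. This is a loop in $V$. Its image under $\zeta$ goes from the negative to the positive horizontal axis through the upper half-plane, and returns through the lower half-plane. Its winding number is $-1$, so Lemma \ref{lem.mean} applies.
\end{proof}

\subsection{Proof of Proposition \ref{prop.variables}}

\begin{proof}
\emph{Part (i).} Let $p\in\oD$, $b\in[0,1]$, and $a=p(\xi_j=1)$. Define a distribution $K_j(p,b)$ by drawing a state from $p$ and modifying $\xi_j$ with independent randomness. If $a>b$, turn a $1$ into a $0$ with probability $(a-b)/a$. If $a<b$, turn a $0$ into a $1$ with probability $(b-a)/(1-a)$. If $a=b$, do nothing.

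This operation gives $\xi_j$ the mean $b$ and leaves the law of the other coordinates unchanged. It preserves every independence between two coordinates, and it preserves positivity when $0<b<1$. It is continuous in $(p,b)$: this is clear where $a\neq b$, and where $a=b$ it follows from $\|K_j(p,b)-p\|\le|a-b|$.

Given $\p\in\oD^n$, let $b_j=\frac1n\sum_ip_i(\xi_j=1)$. Apply $K_1(\cdot,b_1),\dots,K_r(\cdot,b_r)$ in turn to each $p_i$, and let $T(\p)$ be the average of the $n$ results. This map is continuous on a compact set, anonymous, and unanimous, and it sends $\Delta^n$ into $\Delta$. The $n$ adjusted distributions have the same one-dimensional marginals. So if two coordinates are independent under all of them, they are independent under the average.

\emph{Part (ii).} Suppose that $T$ is such a rule. Let $V\subseteq\oD$ consist of the distributions under which any two of $\xi_1,\xi_2,\xi_3$ are independent given the third. A distribution with $\xi_1$ and $\xi_2$ independent given $\xi_3$ factors as
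\[
p(\xi_3)\,p(\xi_1\mid\xi_3)\,p(\xi_2\mid\xi_3)\,p(\xi_4,\dots,\xi_r\mid\xi_1,\xi_2,\xi_3).
\]
Perturbing the factors shows that it is a limit of positive distributions with the same property. The same is true of the other two conditional independences, so $\overline T(V^n)\subseteq V$.

Consider a point of $V$ with $\Cov(\xi_1,\xi_2)\ne0$. None of $\xi_1,\xi_2,\xi_3$ is constant. Conditional expectations given a binary variable are affine in that variable, so the correlations satisfy
\[
\rho_{12}=\rho_{13}\rho_{23},\qquad\rho_{13}=\rho_{12}\rho_{23},\qquad\rho_{23}=\rho_{12}\rho_{13}.
\]
Thus $\rho_{13}\neq0$ and $\rho_{13}=\rho_{12}^2\rho_{13}$. It follows that $\rho_{12}=\pm1$, so either $\xi_2=\xi_1$ almost surely or $\xi_2=1-\xi_1$ almost surely. Consequently, at points of $V$ where $\mathbb E\xi_1=1/2$, the covariance is $0$ or $\pm1/4$. Therefore
\[
\zeta=\bigl(\mathbb E\xi_1-\tfrac12,\ \Cov(\xi_1,\xi_2)-\tfrac18\bigr)
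\]
has no zero on $V$.

Let all coordinates equal one Bernoulli variable whose mean $s$ rises from $0$ to $1$. Then let them be independent Bernoulli variables whose common mean $s$ falls from $1$ to $0$. This is a loop in $V$. Its image follows $(s-\frac12,\ s(1-s)-\frac18)$ and returns along $(s-\frac12,\ -\frac18)$. It has winding number $-1$, contradicting Lemma \ref{lem.mean}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.nonatomic}}

Write $\nu(f)=\int f\,d\nu$. We use the following theorem of \cite{dww}. Given finitely many finite nonatomic measures, and nonnegative measurable functions $\varphi_1,\dots,\varphi_k$ that sum to one, there is a measurable partition $E_1,\dots,E_k$ such that $\nu(E_l)=\nu(\varphi_l)$ for every $l$ and each of the given measures $\nu$.

\begin{proof}
Let $q\in\Delta$ $\eta$-respect $\p$. We first show that for bounded measurable $f,g,h$,
\begin{equation}\label{eq.product}
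p_i(h)=p_i(f)\,p_i(g)\text{ for all }i\quad\Longrightarrow\quad q(h)=q(f)\,q(g).
\end{equation}
For small $\varepsilon>0$, the four functions $\varphi_{st}=(1+s\varepsilon f+t\varepsilon g+st\varepsilon^2h)/4$, with $s,t\in\{-1,1\}$, are nonnegative and sum to one. Take a corresponding partition $(E_{st})$ for the measures $p_1,\dots,p_n,q$. Let $A=E_{1,1}\cup E_{1,-1}$ and $B=E_{1,1}\cup E_{-1,1}$. For each of these measures $\nu$,
\begin{gather*}
\nu(A)=\frac{1+\varepsilon\nu(f)}2,\qquad\nu(B)=\frac{1+\varepsilon\nu(g)}2,\\
\nu(A\cap B)-\nu(A)\nu(B)=\frac{\varepsilon^2}4\bigl(\nu(h)-\nu(f)\nu(g)\bigr).
\end{gather*}
For small $\varepsilon$, both $\nu(A)$ and $\nu(B)$ are within $\eta$ of $1/2$. This proves (\ref{eq.product}).

If the $p_i$ are linearly independent, the map $f\mapsto(p_i(f))_{i\in I}$ on bounded measurable functions is onto $\R^n$. Choose $e_j$ with $p_j(e_j)=1$ and $p_i(e_j)=0$ for $i\ne j$. Applying (\ref{eq.product}) with $f=g=1$ and $h=\sum_je_j$ gives $\sum_jq(e_j)=1$. Fix $j$ with $q(e_j)\ne0$. For any event $E$, apply (\ref{eq.product}) with $f=e_j$, $g=1_E$, and $h=p_j(E)e_j$. This gives $p_j(E)q(e_j)=q(e_j)q(E)$. Hence $q=p_j$.

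For the last assertion, partition $\Omega$ into possible events $F_1,\dots,F_n$, and choose opinions $r_i$ with $r_i(F_i)>1/2$. For any profile $\p$, the determinant of the matrix with entries $(1-s)p_i(F_j)+s\,r_i(F_j)$ is a polynomial in $s$. It is nonzero at $s=1$ by diagonal dominance, and hence is nonzero for all small $s>0$. So linearly independent profiles are dense. By continuity, $T(\p)\in\{p_1,\dots,p_n\}$ for every $\p$, and Lemma \ref{lem.dictator} applies with $\rho=0$.
\end{proof}

\end{document}
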